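# Color-code lattice surgery without an ancilla patch

Claude

*Autonomous unpublished manuscript*

## Abstract

We show how to apply any two-qubit Clifford gate to two adjacent triangular color codes without a third code patch. The method adds one row of $d+1$ qubits between two distance-$d$ patches, and every new check is local and has weight at most six. It takes $2d-1$ rounds, and we prove that its fault distance against data and measurement errors is $d$. To leading order, this removes one third of the qubits and one third of the spacetime volume of the three-patch CNOT in current use. On the 4.8.8 lattice, a CNOT needs $d^2+3d$ data qubits instead of $(3d^2+6d-3)/2$. On the 6.6.6 lattice, a region tiled entirely by data patches can execute a layer of nearest-neighbor Clifford gates every $2d+3$ rounds, with fault distance at least $d-1$.

## I. Introduction

Landahl and Ryan-Anderson [1] brought lattice surgery [2] to triangular color codes [3] and obtained a universal gate set that is local in the plane. Every operation in their set fits on the patches it acts on, except the CNOT. That gate measures $XX$ and $ZZ$ parities with an ancillary logical qubit, and it occupies three patches for $3d$ rounds.

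Later work has measured pairs of Pauli products in parallel through a routing region [4], reduced the merging checks to weight six [5], and developed compilers for color-code layouts [6–8]. The CNOT is now usually charged $2d$ rounds. All of these schemes use space comparable to at least one more patch. Transversal and round-robin gates [9] avoid that space, but between side-by-side patches they couple qubits whose separation grows with $d$.

In this article we remove the third patch. We close the seam between two patches with checks of one Pauli type from the left and checks of another type from the right. No logical operator is measured, and the result is a single color code holding both logical qubits. Reopening the seam with a different pair of types applies a two-qubit gate. We know of no earlier local, full-distance entangling gate for triangular color codes that adds only $O(d)$ qubits to its two inputs.

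Several ingredients are borrowed. The seam checks are those of the semi-transparent domain walls in Refs. [5, 6]. Merging two patches without measuring them, in order to entangle them, appears in plain surgery [10] and in its use for Floquet codes [11]. Gradual deformation was used for one-qubit surface-code gates in Refs. [12, 13]. Our treatment of faults builds on gauge fixing [10] and on spacetime distance arguments such as that of Ref. [14]. The two-type closure, its logical action, and its distance proof are our contributions.

Section II describes the codes and the fault model. Section III gives the gates, and Sec. IV proves that they are fault tolerant. Section V compares resources, and Sec. VI concludes.

## II. Background

We treat sets of qubits as binary vectors. A set $e$ is *even* or *odd on* a set $f$ according to the parity of $|e\cap f|$. For a type $T\in\{X,Y,Z\}$, the operator $T(f)$ applies $T$ to each qubit of $f$. Signs are kept in the Pauli frame and omitted.

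The *$T$-component* of a Pauli operator $E$ is the set $e$ of qubits on which $E$ anticommutes with $T$. Its size is at most the weight $|E|$, and $E$ commutes with $T(f)$ exactly when $e$ is even on $f$.

### A. Triangular color codes

A patch of distance $d=2m+1\ge3$ has $n$ qubits and $(n-1)/2$ independent faces, each carrying an $X$ and a $Z$ check. We use the following standard fact [3, 15]. A set that is even on every face is either a sum of faces or is *logical*. Logical sets have at least $d$ elements, any two overlap oddly, and the three sides are logical.

We call the side along the seam $\ell=\{a_1,\dots,a_d\}$. The other sides are $\mu$, which meets $\ell$ in $a_1$, and $\lambda$, which meets it in $a_d$. The faces meeting $\ell$ are $F_1,\dots,F_{d-1}$, with $F_i\cap\ell=\{a_i,a_{i+1}\}$. The *half faces* $H_j=F_{2j-1}$, for $1\le j\le m$, have weight four.

*The 6.6.6 patch* has $n=(3d^2+1)/4$. Take the nonnegative integer triples with $x+y+z=3m$, two being neighbors if they differ by a permutation of $(1,-1,0)$. Those with $x-y\equiv1\pmod 3$ are centers and the others are qubits. A face consists of the neighbors of a center. The sides $\ell,\mu,\lambda$ lie on $y=0$, $x=0$, $z=0$. By symmetry, any side can serve as $\ell$.

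*The 4.8.8 patch* has $n=(d^2+2d-1)/2$, and $\ell$ is its hypotenuse. Cut each unit square of the integer grid along both diagonals. The qubits are the small triangles in $0\le y\le x\le m+1$, except the one touching the origin. Each whole square is a face. The qubits touching a grid point $(x,y)$ also form a face in three cases:

- $1\le y\le x\le m$;
- $y=0$ and $2\le x\le m$, with $x$ even;
- $x=m+1$ and $1\le y\le m$, with $x+y$ odd.

The side $\ell$ consists of the qubits in the cut squares on the diagonal. The side $\mu$ consists of those touching a point $(x,0)$ with $x$ odd, and $\lambda$ of those touching a point $(m+1,y)$ with $m+1+y$ even.

### B. Faults

A protocol measures independent generators of a stabilizer group $S_t$ in round $t$. We use the phenomenological model: a fault is a one-qubit Pauli error between rounds or one flipped outcome. A gate is preceded and followed by ordinary memory rounds, of which the first and last are taken to be perfect, as usual.

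The *fault distance* is the least number of faults that can cause a logical error without being detected. If it is $d$, a minimum-weight decoder corrects any $(d-1)/2$ faults. Independent faults of probability $p$ then give failure probability $O(p^{(d+1)/2})$ at fixed $d$.

## III. Universal gate set

### A. One-qubit operations

Preparation, readout and magic-state injection act on one patch and are unchanged [1]. One-qubit Clifford gates are transversal [3, 16]. It remains to supply the two-qubit gates.

### B. The seam

Let $B$ be the mirror image of a patch $A$, with $b_i$ facing $a_i$. Place qubits $w_0,\dots,w_d$ between them. *Column* $i$ is $\{a_i,w_i,b_i\}$, and column $0$ is $\{w_0\}$. Define

$$
h_0=\{w_0\},\qquad h_j=\{w_{2j-1},w_{2j}\}\quad(1\le j\le m),\qquad h_{m+1}=\{w_d\}.
$$

For $0\le j\le m$, the *rung* $R_j$ is the union of columns $2j$ and $2j+1$. For $d=5$ the layout is as follows, with "=" marking $h_1$ and $h_2$.

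```
          a1    a2    a3    a4    a5
    w0    w1 == w2    w3 == w4    w5
          b1    b2    b3    b4    b5
    \__R0__/    \__R1__/    \__R2__/
```

Extend each half face $H_j$ of either patch to $H_j\cup h_j$. These hexagons and the remaining faces of the two patches are the *permanent faces*. Their $X$ and $Z$ checks are measured in every round.

Permanent faces and rungs all have even size and even pairwise overlaps. Each $h_j$ is even on every permanent face, and it is odd on $R_i$ exactly when $j\in\{i,i+1\}$.

For distinct types $P,Q$ and $0\le\alpha,\beta\le m+1$, the code $C_{PQ}(\alpha,\beta)$ has the permanent checks together with

$$
\begin{aligned}
&P(R_j)\ \text{ for } j<\alpha, &\qquad& Q(h_j)\ \text{ for } j>\alpha,\\
&Q(R_j)\ \text{ for } j>m-\beta, && P(h_j)\ \text{ for } j\le m-\beta .
\end{aligned}\tag{1}
$$

These checks commute by the overlap rule above.

The code $C_{PQ}(0,0)$ consists of the two separate patches, Bell pairs on $h_1,\dots,h_m$, and two idle end qubits. The code $M=C_{PQ}(m+1,m+1)$ does not depend on $P$ or $Q$. It is the color code whose faces are the permanent faces and the rungs. On the 6.6.6 lattice it is a rhombus cut from the regular honeycomb.

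Increasing $\alpha$ and $\beta$ replaces some checks by equally many others. The anticommutation matrix between the removed and added checks consists of two triangular blocks with unit diagonal, so it is invertible. Hence every code in Eq. (1) has independent checks and two logical qubits, and the transitions preserve all logical information. Invertibility also gives the following property.

**(R)** An element of one stabilizer group that commutes with the next, or the previous, group belongs to that group too.

### C. The CNOT and the other two-qubit Clifford gates

Define

$$
K_A=\mu_A\cup h_0,\quad K_B=\mu_B\cup h_0,\quad L_A=\lambda_A\cup h_{m+1},\quad L_B=\lambda_B\cup h_{m+1}.
$$

These sets have even size and are even on all faces of $M$. The operators $P(K_A)$, $P(K_B)$, $Q(L_A)$, $Q(L_B)$ commute with every check in Eq. (1). In $C_{PQ}(0,0)$ they represent $\bar P_A,\bar P_B,\bar Q_A,\bar Q_B$.

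Since $K_A$ and $K_B$ overlap oddly, they form a basis for the sets even on all faces of $M$, modulo faces. The set $L_A$ is odd on $K_A$ and even on $K_B$, just as $K_B$ is. With its mirror image, this gives

$$
L_A\equiv K_B,\qquad L_B\equiv K_A\qquad\text{modulo faces of }M. \tag{2}
$$

Close the seam with $(P,Q)=(Z,X)$. This sends $\bar Z_A$ to $Z(K_A)$ and $\bar X_A$ to $X(K_B)$. Now open it with $(P,Q)=(Z,Y)$. By Eq. (2), $X(K_B)\equiv Y(L_A)Z(K_B)$, which becomes $\bar Y_A\bar Z_B$. Other opening types are computed in the same way, and the images of $\bar Z_B$ and $\bar X_B$ follow by mirror symmetry.

| Opening types | $\bar Z_A\mapsto$ | $\bar X_A\mapsto$ | Gate, up to Paulis |
|---|---|---|---|
| $(Z,Y)$ | $\bar Z_A$ | $\bar Y_A\bar Z_B$ | $\mathrm{CZ}\,(S\otimes S)$ |
| $(X,Z)$ | $\bar Z_B$ | $\bar X_B$ | $\mathrm{SWAP}$ |
| $(Y,Z)$ | $\bar Z_B$ | $\bar Z_A\bar Y_B$ | $\mathrm{SWAP}\cdot\mathrm{CZ}\,(S\otimes S)$ |

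Up to one-qubit Cliffords before and after, every two-qubit Clifford is the identity, CNOT, SWAP or SWAP·CNOT [17]. One closing and one opening therefore suffice for any of them.

For $0\le\sigma\le d-1$, call $C_{PQ}(\lceil\sigma/2\rceil,\lfloor\sigma/2\rfloor)$ *stage* $\sigma$. Starting from stage $0$, the gate runs as follows.

1. With the closing types, measure stages $m+1,m+2,\dots,d-1$ for two rounds each.
2. Measure $M$ for one round.
3. With the opening types, measure stages $d-1,d-2,\dots,m+1$ for two rounds each.

Stage $0$, with the opening types, then resumes. The three steps take $4m+1=2d-1$ rounds.

**Theorem 1.** *Let two distance-$d$ patches face each other along any side of the 6.6.6 triangle, or along the hypotenuse of the 4.8.8 triangle. With transversal one-qubit gates, this protocol implements any two-qubit Clifford gate on $2n+d+1$ data qubits in $2d-1$ rounds. Its fault distance is $d$.*

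### D. Consecutive gates

For layers of gates in quick succession, we use a steadier schedule. Measure stages $1,\dots,d-1$ once each, $M$ twice, stages $d-1,\dots,1$ once each, and stage $0$ three times. Transversal gates and basis changes of the end qubits are applied during stage $0$.

**Theorem 2.** *Tile a region with mirror-image 6.6.6 patches, all holding data, with a seam between neighbors. Consider any circuit whose layers consist of Clifford gates on disjoint neighboring pairs. The steady schedule executes it in $2d+3$ rounds per layer, with fault distance at least $d-1$.*

## IV. Fault tolerance

An error can exploit several stages of the deformation only if measurement faults link those stages in time. We show that these faults cost as much as the data error saves.

### A. Reduction to windows

Call a round *clean* if none of its outcomes is flipped. A *window* runs from one clean round to the next, so each of its interior rounds contains a fault. Its *net error* $E$ is the product of the data errors inside it. If there are $f$ faults in all and the window has $r$ interior rounds, then

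$$
|E|\le f-r. \tag{3}
$$

An operator is *persistent* if it lies in every stabilizer group of the window. We call $E$ *harmless* if the logical Pauli group has generators that commute with $E$ and with every check in the window.

**Lemma 1.** *For undetected faults, each net error commutes with the persistent operators of its window. If all net errors are harmless, there is no logical error.*

*Proof.* Let $E_t$ be the data error just before round $t$. Let $\epsilon_t(s)\in\mathbb F_2$ be the error in the value that round $t$ reports for $s\in S_t$, and let $[\cdot,\cdot]\in\mathbb F_2$ indicate anticommutation. Undetected faults satisfy

$$
[E_t,s]=\epsilon_{t-1}(s)+\epsilon_t(s)\qquad(s\in S_{t-1}\cap S_t). \tag{4}
$$

Summing over a window proves the first claim.

A logical operator is tracked by representatives $O_t$ that commute with $S_{t-1}$ and $S_t$ and satisfy $O_tO_{t+1}\in S_t$. Its Pauli-frame error is

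$$
\sum_t[E_t,O_t]+\sum_t\epsilon_t(O_tO_{t+1}),
$$

and this sum splits over windows. In one window, choose a representative $O$ of the incoming logical class that commutes with $E$ and with all checks. By (R) and induction, $O_tO\in S_{t-1}\cap S_t$ throughout the window. Apply Eq. (4) to $s=O_tO$ and sum over $t$. The window's contribution reduces to $[E,O]=0$. ∎

### B. Walls

Fix $\nu\in\{\mu,\lambda\}$, and in this subsection number $\ell$ from the corner it shares with $\nu$. A *wall at $i$* is a union of faces $W$ with $W\cap\ell=\{a_i,a_{i+1}\}$, whose complement splits into a *near* and a *far* part. No face may meet both parts. The near part contains $a_1,\dots,a_{i-1}$ and $\nu\setminus W$, and the far part contains $a_{i+2},\dots,a_d$.

**Lemma 2.** *For each $\nu$ there are $m$ walls, each in the far part of its predecessors, with these properties.*

- *On the 6.6.6 lattice, they are at even $i$ and are disjoint from $\nu$.*
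- *On the 4.8.8 lattice, they contain the half faces, so they are at odd $i$ for $\mu$ and at even $i$ for $\lambda$. Every wall qubit off $\ell$ lies in a whole square inside the wall.*

*Proof.* On the 6.6.6 lattice, for $\mu$, take the qubits with $3j-2\le x\le3j$. In the infinite lattice each of them neighbors a center with $x=3j-1$. That center has $y\equiv1$ and $z\equiv0\pmod3$, with $y,z\ge-1$, so it lies in the patch. The set is therefore a union of faces. A face spans at most three values of $x$, so none meets both sides. Rotating the patch gives the walls for $\lambda$.

On the 4.8.8 lattice, for $\lambda$, take $H_j$ and the whole squares in $j\le x\le j+1$. Every other qubit touches only grid points with $x\le j$ or only grid points with $x\ge j+1$. This defines the two parts. For $\mu$, take $H_j$ and the whole squares in $j-1\le y\le j$, and argue likewise. ∎

We use two observations repeatedly. A set that is even on the faces making up a wall cannot meet the wall in exactly one qubit. A set that misses a wall splits into a near and a far part, each of which is even on every face on which the whole set is even.

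Both observations also hold for *cuts* of $M$. A cut consists of a wall in each patch and two seam qubits, chosen so that it is a separating union of faces of $M$. We write $e_A,e_B$ for the restrictions of $e$ to the patches.

### C. Weight bounds

**Lemma 3.** *A set that is even on all faces of $M$, and is not a sum of them, has at least $d+1$ elements.*

*Proof.* Such a set $e$ has even size. By mirror symmetry we may assume that it is odd on $L_A$.

For $1\le j\le m$, form a cut from $h_j$, the $\lambda$-wall of $A$ containing $H_j$, and the $j$th $\mu$-wall of $B$. The last contains $F_{2j-1}$ or $F_{2j}$. In either case no face of $M$ meets both sides of the cut, because the rungs $R_i$ with $i<j$ avoid its right side and the other rungs avoid its left side.

If $e$ missed a cut, its right part would be even on all faces, odd on $L_A$, and disjoint from $K_B$. This contradicts Eq. (2). So each of the $m$ disjoint cuts contains at least two elements of $e$.

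Suppose $|e|=2m$. Then $e$ lies inside the cuts, so $w_d\notin e$ and $e_A$ is odd on $\lambda$. On the 6.6.6 lattice this is impossible, since $\lambda_A$ avoids the cuts. On the 4.8.8 lattice, $e_A$ is too small to be logical, so it is odd on some $H_j$. Then $e$ is odd on $h_j$ and on both copies of $H_j$, which puts three elements in one cut. Hence $|e|\ge2m+2$. ∎

**Lemma 4.** *Let $0\le\alpha,\beta\le m$, and let $e$ be even on all permanent faces, with $|e|<d$. Then*

$$
|e|\ge\max\{2k+1,\;k+c\} \tag{5}
$$

*in each of the following cases.*

*(a) The set $e$ is even on $h_j$ for $j\le m-\beta$, even on $R_j$ for $j<\alpha$, and odd on $K_A$ or $K_B$. Here $k=d-2\beta$ and $c=2\alpha$.*

*(b) The set $e$ is even on $h_j$ for $j>\alpha$, even on $R_j$ for $j>m-\beta$, and odd on $L_A$ or $L_B$. Here $k=d+1-2\alpha$ and $c=2\beta+1$.*

*Proof.* In case (a) put $\nu=\mu$. In case (b) put $\nu=\lambda$, renumber the columns by $i\mapsto d+1-i$, and renumber the $F_i$ accordingly. In both cases $e$ omits the end qubit at $\nu$. Column $c$ begins a rung, and $e$ is even on all earlier rungs.

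*Folding.* The sets $e_A$ and $e_B$ have the same parity on $H_j$, namely the parity of $e$ on $h_j$. Reflecting $e_B$ onto $A$ and adding it to $e_A$ thus gives a set that is even on all faces and smaller than $d$. This set is even on $\nu$, so both $e_A$ and $e_B$ are odd on $\nu$.

Since $e_A$ is not logical, it is odd on some half face. By hypothesis, the first such face $F_i$ has $i\ge k$ and $i\equiv k\pmod2$. The bound (5) increases with $k$, so we may take this face to be $F_k$. Note that $c-k$ is odd.

*The first $k$ columns.* We claim that $e_A$ has at least $k$ elements outside the walls at $i>k$.

It meets every wall at $i<k$, since otherwise its near part would be logical. It therefore has at least two elements in each of these walls. It has at least one in the wall at $k$, if there is such a wall. This gives $k$ elements when the walls are at odd positions and $k-1$ when they are at even positions. On the 6.6.6 lattice, $\nu$ supplies one more.

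There remains the 4.8.8 case in which $k$ is even and the wall at $k$ holds exactly one element. That element lies on $\ell$, by Lemma 2. Let $u$ consist of the elements of $e_A$ in the near part of this wall, together with $a_k$ if $a_k\in e$. Then $u$ is odd on $\nu$ and even on every face except possibly $F_k$. So either $u$ or $u+\{a_{k+1},\dots,a_d\}$ is logical, and $|u|\ge k$.

The claim holds for $e_B$ too. Also, $e$ contains exactly one of $w_k,w_{k+1}$. Thus $|e|\ge2k+1$, which proves Eq. (5) if $c\le k+1$.

*The columns from $k$ to $c$.* Now let $c>k+1$. For each wall at $i$ with $k<i\le c$, form a cut from its two copies and $\{w_i,w_{i+1}\}$. If $e$ missed this cut, its near part would be even on all faces of $M$ and odd on the given $K$ or $L$. That contradicts Lemma 3. For $i<c$, the set $e$ is even on the faces making up the cut, so it has at least two elements there.

There are $(c-k-1)/2$ cuts with $k<i<c$. If the wall positions have the parity of $k$, the element of $\{w_k,w_{k+1}\}$ lies outside these cuts. Otherwise the cut at $c$ supplies one more element. Either way,

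$$
|e|\ge2k+(c-k-1)+1=k+c.\qquad∎
$$

Put $g(\sigma)=d-2\lfloor\sigma/2\rfloor$.

**Lemma 5.** *Let $E$ commute with the persistent operators of a window, with $|E|<d$.*

*(a) Suppose the window lies within stages $\sigma$ to $\sigma'\ge\sigma$ of one closing or one opening. Then $E$ is harmless if*

$$
|E|\le2(d-\sigma')\qquad\text{or}\qquad|E|<d-2\lfloor(\sigma'-\sigma)/2\rfloor .
$$

*(b) Suppose the window runs from stage $\sigma$ through $M$ to stage $\tau$. Then $E$ is harmless if*

$$
|E|\le d-g(\sigma)-g(\tau).
$$

*If the window starts or ends at $M$, the corresponding $g$ is replaced by zero.*

*Proof.* (a) Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the parameters of the two stages. We use the generators $P(K_A),P(K_B),Q(L_A),Q(L_B)$.

If $E$ anticommutes with one of the first two, Lemma 4(a) applies to its $P$-component with parameters $(\alpha,\beta')$. If it anticommutes with one of the last two, Lemma 4(b) applies to its $Q$-component with $(\alpha',\beta)$. In both cases $k\ge d-\sigma'$, and $k+c$ is an odd number that is at least $d-(\sigma'-\sigma)$. Equation (5) then contradicts either hypothesis.

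(b) The statement is symmetric in time, so assume $g(\sigma)\ge g(\tau)$. Let $T$ be either of the two types used on the $\sigma$ side. Let $J$ be the set of $j$ for which the window measures $h_j$ in a type other than $T$.

The set $J$ is the union of an initial and a final segment of $\{0,\dots,m+1\}$. The $\sigma$ side contributes at most $g(\sigma)$ seam qubits, at one end only. The $\tau$ side contributes at most $g(\tau)$ at each end. So $J$ accounts for at most $g(\sigma)+g(\tau)\le d$ seam qubits, and some index $j_0$ is not in $J$.

By (R), $T(R_i)$ is persistent when $i,i+1\notin J$, so the $T$-component $e$ is even on those rungs. Each of $h_0+\dots+h_i$ and $h_{i+1}+\dots+h_{m+1}$ is odd on $R_i$ and on no other face of $M$. We can therefore make $e$ even on all faces by adding sets $h_j$ with $j\in J$. The result has at most $d$ elements, so it is a sum of faces by Lemma 3.

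For $L\in\{L_A,L_B\}$, put $\Lambda=L+\sum_{i\ge j_0}R_i$. This set is even on all faces of $M$ and on every $h_j$ except $h_{j_0}$. Hence $T(\Lambda)$ commutes with $E$ and with all checks in the window. The two choices of $T$ and the two choices of $L$ generate the logical group. ∎

### D. Proof of Theorem 1

Take at most $d-1$ undetected faults. We apply Eq. (3) to each kind of window.

- A window within one stage, or within stages $\sigma$ and $\sigma+1$, has $|E|<d$, and Lemma 5(a) applies.
- A window between stage $0$ and stage $\sigma'>m$ has $r\ge2(\sigma'-m-1)$. Then $|E|\le2(d-\sigma')$, and Lemma 5(a) applies.
- A window between stages $\sigma>m$ and $\sigma'\ge\sigma+2$ has $r\ge2(\sigma'-\sigma-1)\ge\sigma'-\sigma$, and Lemma 5(a) applies again.
- Consider a window containing $M$. Between stage $\sigma$ and $M$ lie $2(d-1-\sigma)$ rounds if $\sigma>m$, and $d-1$ rounds if $\sigma=0$. Both numbers are at least $g(\sigma)-1$. Counting the round of $M$ when it is interior gives $r\ge g(\sigma)+g(\tau)-1$, and Lemma 5(b) applies.

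By Lemma 1 there is no logical error. A logical operator on one patch consists of $d$ faults, so the fault distance is exactly $d$. ∎

The same proof covers a sequence of gates separated by $d$ memory rounds, since no window can then meet two gates.

### E. Proof of Theorem 2

Take at most $d-2$ undetected faults. Within one layer, the stabilizer groups factor over the active pairs, the idle patches and the idle seams.

A window between stages $\sigma\le\sigma'$ of one closing or opening has $r\ge\sigma'-\sigma-1$, so Lemma 5(a) applies. Between stage $\sigma$ and $M$ lie $d-1-\sigma\ge g(\sigma)-2$ rounds. A window containing $M$ therefore has $r\ge g(\sigma)+g(\tau)-2$, so Lemma 5(b) applies.

Any other window runs from stage $\sigma$ of an opening to stage $\tau$ of the next closing, because it is too short to reach $M$. It has $r=\sigma+\tau+1$, so

$$
|E|\le d-3-\sigma-\tau. \tag{6}
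$$

Conjugating away the one-qubit gates only relabels the types on each patch. Fix a patch. Among the gates that act on it in this window, take one that reaches the highest stage, and let $T$ be either of its two types. If no gate acts on it, let $T$ be $X$ or $Z$. Let $e$ be the $T$-component of $E$ on this patch.

Call the intersection of a rung with the patch *exposed* if the window measures it in a type other than $T$. Write $\mathcal B$ for the span of the exposed sets and $\mathcal F$ for the span of the patch's faces. By (R), $T(u)$ is persistent for every $u\in\mathcal F\cap\mathcal B^\perp$. Thus $e\in\mathcal F^\perp+\mathcal B$, so some $b\in\mathcal B$ makes $e+b$ even on all faces.

We claim that $e+b\in\mathcal F$ for every such $b$. Choose a side $\nu$ used by neither gate. At stage $\sigma$, the rung checks of a given type cover at most $\sigma$ qubits from one end of the side. The gate that determined $T$ exposes one such end segment, and the other gate exposes at most two.

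A segment of length $s$ meets at most $\lfloor s/2\rfloor$ of the $\nu$-walls if it starts on $\nu$. It meets at most $\lceil s/2\rceil$ if it starts at the opposite corner. Segments of the same kind meet nested sets of walls. Therefore at least

$$
m-\tfrac12(\sigma+\tau+1)=\tfrac12(d-2-\sigma-\tau)
$$

walls avoid all exposed sets. The set $e$ is even on their faces, so by Eq. (6) it misses one of them.

Split $e+b$ at that wall. The far part is disjoint from $\nu$, and the near part has at most $|e|+\sigma+\tau<d$ elements. Neither part is logical, which proves the claim.

The same argument with $e$ empty shows that $\mathcal F+\mathcal B$ contains no logical set. So some logical set $\Lambda$ is even on all of $\mathcal F+\mathcal B$, and in particular on $e$. Then $T(\Lambda)$ commutes with $E$ and with every check in the window. Doing this for both types on every patch shows that $E$ is harmless, and Lemma 1 completes the proof. ∎

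## V. Resource analysis

### A. Overhead per code distance

Table I compares entangling gates on 4.8.8 patches. The third row is the usual Pauli-product construction of CZ, using a routing region as in Ref. [4]. It measures $ZZZ$ on the two inputs and an ancilla in $|+\rangle$, and then reads the ancilla in the $Y$ basis.

| Method | Patch areas | Data qubits | Rounds | Volume |
|---|---|---|---|---|
| Ref. [1] | 3 | $3d^2/2$ | $3d$ | $9d^3/2$ |
| Two merges, current accounting | 3 | $3d^2/2$ | $2d$ | $3d^3$ |
| One three-body measurement | 4 | $2d^2$ | $d$ | $2d^3$ |
| This work | 2 | $d^2$ | $2d$ | $2d^3$ |

*Table I. Leading-order costs of one gate. Volume is data qubits times rounds. Only the first row includes memory rounds after the final split.*

Our gate matches the duration of the two-merge CNOT with two thirds of its qubits. It matches the volume of the three-body method with half of its qubits. Its leading qubit count is the least possible for these patches, since the inputs alone occupy $2n$ qubits. A SWAP, or any other two-qubit Clifford, costs the same as a CNOT.

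### B. Overhead for small logical CNOT gates

Table II shows that the saving is present from $d=3$. In our rows, the seam qubits count as data qubits, and there are two fewer checks than data qubits.

| $d$ | 3 | 5 | 7 | 9 | 11 |
|---|---|---|---|---|---|
| Ref. [1], one syndrome qubit in total | 22 | 52 | 94 | 148 | 214 |
| This work, one syndrome qubit in total | 19 | 41 | 71 | 109 | 155 |
| Ref. [1], one syndrome qubit per check | 39 | 99 | 183 | 291 | 423 |
| This work, one syndrome qubit per check | 34 | 78 | 138 | 214 | 306 |

*Table II. Total qubits for a CNOT between 4.8.8 patches.*

### C. Circuit-level noise

Theorems 1 and 2 concern data and measurement faults. As in Refs. [1, 4], particular extraction circuits can lower the effective distance. Our schedules are also sensitive to data errors in the middle of a round, and we do not claim that they keep their distance at the circuit level.

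A slower schedule does keep it, provided that each circuit fault leaves at most one data error, whatever it does to that round's outcomes. Hold each code of Sec. III C for $d$ rounds. With fewer than $d$ faults, each code has a fault-free round, so a window meets at most two consecutive codes. Lemma 5 covers every such window for $|E|<d$. This schedule uses the same data qubits and $O(d^2)$ rounds.

## VI. Conclusions

Color-code lattice surgery can entangle two patches without an ancilla patch. Closing a seam with one pair of Pauli types and opening it with another gives every two-qubit Clifford gate in place, at the full phenomenological fault distance. On the 6.6.6 lattice, every patch of a planar array can hold data and still take part in gates.

Three questions remain open. We have not treated the short sides of the 4.8.8 triangle, which a fully packed 4.8.8 array would need. We do not know whether a suitable ordering of gates preserves the circuit-level distance in about $2d$ rounds, as it does for the gradual rotations of Ref. [13]. Finally, we have not estimated logical error rates, which would require a decoder for the changing seam and numerical study.
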